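\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rev}{\operatorname{Rev}}

\begin{document}

\title{Mechanism Design via Direct Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daskalakis, Deckelbaum and Tzamos~\cite{DDT13} used optimal transport to characterize revenue-optimal mechanisms for selling two items to an additive buyer, and to give a condition under which grand bundling is optimal for any number of items. We prove these results with no dual problem, no transport plan and no appeal to Strassen's theorem. The utility of the proposed mechanism minus that of any competitor is increasing on each region where a sale is made, and it suffices to integrate over its level sets. We also replace the discretization and induction behind their planar test for stochastic dominance by a single minimization. The two-item theorem as printed omits a hypothesis that its proof needs. We prove the theorem with that hypothesis restored, and show by example that it is false without it.
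\end{abstract}

\section{Introduction}

The \emph{multi-item monopoly problem} asks how to sell $n$ items, for the largest expected revenue, to an additive buyer whose values are drawn from known distributions. For one item a posted price is optimal~\cite{Myerson81}. For two, the seller may need a continuum of lotteries. Daskalakis, Deckelbaum and Tzamos showed this for independent values by means of their main structural result~\cite[Theorem~6]{DDT13}, which reads the optimal two-item mechanism off the boundary of the set of types who buy nothing. A companion result~\cite[Theorem~3]{DDT13} gives a condition for the optimality of grand bundling with $n$ items.

The proofs of the two-item theorem that we know of all build a dual certificate. In~\cite{DDT13} it is a transport plan, obtained from Strassen's coupling theorem. The same authors later extended the theorem within a strong duality theory~\cite{DDT17}, again using transport plans; see~\cite{KM19} for another proof of strong duality. Giannakopoulos and Koutsoupias~\cite{GK15} prove a related two-item theorem by applying max-flow min-cut on a fine grid. The recent solution of the uniform case by Basford and Condorelli~\cite{BC26} also passes from inequalities on sets to a matching, through Strassen's theorem.

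In this paper we show that the results of~\cite{DDT13} need no certificate. The hypotheses are inequalities on increasing sets, and the conclusion is an average of those inequalities. The argument is outlined below.

\begin{enumerate}
\item If a candidate has utility $u^*$ and a competitor has utility $u$, their revenues differ by $\int (u^*-u)\varphi$, where $\varphi$ depends only on the distribution (Section~\ref{sec:revenue}).

\item Where the candidate sells nothing, both factors are nonpositive. Elsewhere $u^*-u$ increases with the value of every item that the candidate sells for sure. Its level sets are therefore the very sets that the hypotheses control (Section~\ref{sec:balanced}).

\item This gives both structural theorems.
\begin{itemize}
\item Theorem~\ref{thm:bundle} is the grand bundling theorem, under the original hypotheses.
\item Theorem~\ref{thm:main} is the two-item theorem. It includes a sign condition, (W5), which is missing from the statement in~\cite{DDT13} but holds whenever the transport plan in that proof exists. A condition of the same kind appears in~\cite{DDT17}. The printed statement itself cannot be proved, since Section~\ref{sec:counter} gives a counterexample.
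\end{itemize}

\item Every application in~\cite{DDT13} checks its hypotheses with a planar test for stochastic dominance, which has the longest proof in that paper. We give a short proof of this test as well (Theorem~\ref{thm:planar}), and recover the optimal mechanism for two exponential items (Section~\ref{sec:exp}).
\end{enumerate}

Several ingredients are old. The revenue formula goes back to~\cite{MM88,MV06}. Testing optimality one region at a time is the approach of~\cite{RC98} and, for deterministic price schedules, of~\cite{MV06}. Monotonicity of the change in utility within a region underlies the finite-menu characterization in~\cite{DDT17}, and our check of truthfulness adapts that paper's description of $u^*$ as an $\ell_1$ distance. The passage from increasing sets to increasing functions is classical~\cite{Lehmann55}. What we add is the observation that these facts alone give the two-item theorem, the minimization argument for the planar test, and the counterexample. No result of the cited papers is used without proof.

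\section{The Difference of Two Revenues}\label{sec:revenue}

We keep the assumptions of~\cite{DDT13}. The buyer's type $z$ has density $f(z)=\prod_i f_i(z_i)$ on $D=\prod_i D_i$, where:
\begin{itemize}
\item $D_i=[d_i^-,d_i^+)$ with $0\le d_i^-<d_i^+\le\infty$, and $f_i$ is continuously differentiable on $D_i$;
\item $d_i^-f_i(d_i^-)=0$, and $t^2f_i(t)\to0$ as $t\to d_i^+$.
\end{itemize}
Write $d_-=(d_1^-,\dots,d_n^-)$ and
\[
\varphi(z)\triangleq -z\cdot\nabla f(z)-(n+1)f(z).
\]
The positive and negative parts of $\varphi$ are the densities of the measures $\mu^{\mathcal X}$ and $\nu^{\mathcal Y}$ of~\cite{DDT13}. As there, these measures are taken to be finite, so $\varphi$ is integrable. We write $\preceq$ for the coordinatewise order. ``Increasing'' and ``decreasing'' are meant weakly, and all sets are measurable.

\begin{definition}
A \emph{mechanism} $\cM$ consists of a measurable allocation rule $\cP:D\to[0,1]^n$ and price rule $\cT:D\to\mathbb R$ whose \emph{utility} $u(z)=z\cdot\cP(z)-\cT(z)$ satisfies, for all $y,z\in D$,
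\[
u(y)\ge y\cdot\cP(z)-\cT(z)\quad\text{(IC)},\qquad u(y)\ge0\quad\text{(IR)}.
\]
Its \emph{revenue} is $\Rev(\cM)=\int_D\cT f$.
\end{definition}

IC says that $u(y)\ge u(z)+\cP(z)\cdot(y-z)$. Hence
\begin{equation}\label{eq:lip}
0\le u(z)-u(y)\le\sum_i(z_i-y_i)\qquad\text{whenever }y\preceq z,
\end{equation}
so $u$ is Lipschitz, and $\cT=z\cdot\nabla u-u$ almost everywhere. IC at $y=d_-$ also gives $\cT\ge-u(d_-)$.

The next lemma is the usual integration by parts. The clipping in it serves only to avoid assumptions on moments.

\begin{lemma}\label{lem:revenue}
We have $\int_D\varphi=-1$. Moreover, let $\cM^*$ and $\cM$ be mechanisms, the first with bounded prices. Let $w=u^*-u$ be the difference of their utilities, and let $w_K$ be $w$ clipped to $[-K,K]$. Then
\[
\Rev(\cM^*)-\Rev(\cM)=\lim_{K\to\infty}\int_D w_K\,\varphi .
\]
\end{lemma}

\begin{proof}
Let $v$ be bounded and Lipschitz, and let $Q=\prod_i[d_i^-,b_i]\subset D$. Integrating by parts in each coordinate gives
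\[
\Big|\int_Q(z\cdot\nabla v-v)f-\int_Qv\varphi\Big|\le\sup|v|\,\sum_ib_if_i(b_i),
\]
and the right side tends to $0$ as $Q$ grows to $D$. Taking $v=1$ proves the first statement.

For $v=w_K$, almost everywhere, $z\cdot\nabla v-v$ equals $\cT^*-\cT$ where $|w|<K$ and equals $-w_K$ elsewhere. Since $\cT^*-\cT$ is bounded above, monotone convergence gives
\[
\int_Dw_K\varphi=\int_{|w|<K}(\cT^*-\cT)f-\int_{|w|\ge K}w_Kf ,
\]
and shows that the first term on the right tends to $\Rev(\cM^*)-\Rev(\cM)$. The second has absolute value at most $K\Pr[|w|\ge K]$. This tends to $0$, because $|w(z)|\le|w(d_-)|+\sum_iz_i$ and $\Pr[z_i>t]=o(1/t)$.
\end{proof}

\section{Level Sets and Stochastic Dominance}\label{sec:balanced}

In this section $S\subseteq D$ is either a region, with Lebesgue measure, or a segment parallel to an axis, with length measure.

\begin{definition}
A subset $U$ of $S$ is \emph{increasing} if $y\in U$, $z\in S$ and $y\preceq z$ imply $z\in U$. It is \emph{decreasing} if $S\setminus U$ is increasing. We call $S$ \emph{balanced} if $\varphi$ is integrable on $S$, $\int_S\varphi=0$, and $\int_U\varphi\ge0$ for every increasing subset $U$ of $S$.
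\end{definition}

\begin{lemma}\label{lem:level}
If $S$ is balanced and $v:S\to[-K,K]$ is continuous and increasing, then $\int_Sv\varphi\ge0$.
\end{lemma}

\begin{proof}
Each set $\{v>t\}$ is an increasing subset of $S$. By Fubini's theorem,
\[
\int_Sv\varphi=\int_S(v+K)\varphi=\int_{-K}^{K}\Big(\int_{\{v>t\}}\varphi\Big)\,dt\ge0.\qedhere
\]
\end{proof}

\section{Selling the Grand Bundle}

\begin{theorem}[{\cite[Theorem~3]{DDT13}}]\label{thm:bundle}
Let $p>0$, $Z=\{z\in D:\sum_iz_i\le p\}$ and $\cW=D\setminus Z$. Suppose that $\varphi\le0$ on $Z\setminus\{d_-\}$, that $\int_Z\varphi=-1$, and that $\int_U\varphi\ge0$ for every increasing $U\subseteq\cW$. Then offering only the grand bundle, at price $p$, is optimal.
\end{theorem}

\begin{proof}
Since $\int_D\varphi=-1$, the set $\cW$ is balanced. Let $u$ be the utility of any mechanism, and let $w=\max\{0,\sum_iz_i-p\}-u$. On $Z$ we have $w\le0$, so $\int_Zw_K\varphi\ge0$. On $\cW$ the function $w$ is increasing by~\eqref{eq:lip}, so $\int_{\cW}w_K\varphi\ge0$ by Lemma~\ref{lem:level}. Now apply Lemma~\ref{lem:revenue}.
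\end{proof}

For two items, the condition on increasing sets can be checked with the following test. We prove it in Appendix~\ref{app:planar}. It is needed only in applications.

\begin{theorem}[{\cite[Theorem~4]{DDT13}}]\label{thm:planar}
Let $R$ be a decreasing subset of $\cC=[c_1,d_1^+)\times[c_2,d_2^+)$, and let $\psi$ be an integrable function on $\cC$ that vanishes on $R$. Suppose that:
\begin{itemize}
\item[(a)] $\int_{\cC}\psi\ge0$;
\item[(b)] from any point of $R$, the integrals of $\psi$ rightwards and upwards to the end of $\cC$ are at most $0$;
\item[(c)] $\psi(x,y)=\alpha(x)\beta(y)\eta(x,y)$ on $\cC\setminus R$, where $\alpha,\beta\ge0$ and $\eta$ is increasing.
\end{itemize}
Then $\int_U\psi\ge0$ for every increasing $U\subseteq\cC$.\footnote{In~\cite{DDT13}, $\psi$ is a difference $g-h$ of bounded densities. The computation in Lemma~\ref{lem:level} turns our conclusion into $\int vg\ge\int vh$ for all bounded increasing $v\ge0$, and for all bounded increasing $v$ when $g$ and $h$ have equal mass.}
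\end{theorem}

\section{The Two-Item Characterization}\label{sec:main}

Now let $n=2$. We first recall the partition and the mechanism of~\cite{DDT13}.

\begin{definition}
Let $c\in D_1$, and let $s:[d_1^-,c]\to D_2$ be continuous, concave and decreasing. Let $a\le b$ be points of $[d_1^-,c]$ such that the slope of $s$ is at least $-1$ to the left of $a$, equal to $-1$ between $a$ and $b$, and at most $-1$ to the right of $b$. The \emph{canonical partition} of $D$ consists of
\begin{align*}
Z&=\{z\in D:z_1\le c,\ z_2\le s(z_1)\}, & \cA&=\{z\in D\setminus Z:z_1\le a\},\\
\cB&=\{z\in D\setminus Z:z_2\le s(b)\}, & \cW&=D\setminus(Z\cup\cA\cup\cB).
\end{align*}
Its \emph{rays} are the vertical sections of $\cA$ and the horizontal sections of $\cB$. A \emph{tail} of a ray is the part above, respectively to the right of, one of its points.
\end{definition}

Put $p=a+s(a)$, which is the maximum of $z_1+z_2$ on $Z$. Put $r(y)=\max\{x:(x,y)\in Z\}$, which is written $s^{-1}(y)$ in~\cite{DDT13}. The rule $\cM_Z$ is given by the following table, whose last column is used only in Lemma~\ref{lem:ic}.\footnote{At a kink or an endpoint, $s'$ and $r'$ denote the slope of a supporting line, chosen in $[-1,0]$. One may take the right derivative for $z_1<a$ and for $z_2<s(b)$, and $-1$ at $z_1=a$ and at $z_2=s(b)$.}
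\[
\begin{array}{c|c|c|c|c}
z\text{ in}&\text{allocation }q&\text{price}&\text{utility }u^*(z)&\text{projection }\pi\\\hline
Z&(0,0)&0&0&z\\
\cA&(-s'(z_1),\,1)&s(z_1)-z_1s'(z_1)&z_2-s(z_1)&(z_1,s(z_1))\\
\cB&(1,\,-r'(z_2))&r(z_2)-z_2r'(z_2)&z_1-r(z_2)&(r(z_2),z_2)\\
\cW&(1,1)&p&z_1+z_2-p&(x,s(x)),\ x=\min\{z_1,b\}
\end{array}
\]

\begin{lemma}\label{lem:ic}
$\cM_Z$ is a mechanism, and its prices lie in $[0,p]$.
\end{lemma}

\begin{proof}
In every row $\pi\in Z$, $\pi\preceq z$, the price is $q\cdot\pi$, and $u^*(z)=\sum_i(z_i-\pi_i)\ge0$. The vector $q$ is zero or an outer normal to the convex set $Z$ at $\pi$, so the price equals $\max_{y\in Z}q\cdot y\in[0,p]$. If type $z$ misreports and receives the allocation $\tilde q$, its utility is therefore
\[
\tilde q\cdot z-\max_{y\in Z}\tilde q\cdot y\ \le\ \tilde q\cdot(z-\pi)\ \le\ \sum_i(z_i-\pi_i)=u^*(z).\qedhere
\]
\end{proof}

\begin{definition}
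A canonical partition is \emph{well-formed} in the sense of~\cite{DDT13} if:
\begin{itemize}
\item[\rm(W1)] $\varphi\le0$ on $Z\setminus\{d_-\}$;
\item[\rm(W2)] $\int_Z\varphi=\int_D\varphi$;
\item[\rm(W3)] $\varphi$ has integral $0$ along each ray;
\item[\rm(W4)] $\int_U\varphi\ge0$ for every increasing $U\subseteq\cW$.
\end{itemize}
It satisfies the \emph{tail condition} if:
\begin{itemize}
\item[\rm(W5)] $\varphi$ has nonnegative integral along every tail of each ray.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem~6]{DDT13}}, corrected]\label{thm:main}
If a canonical partition satisfies {\rm(W1)--(W5)}, then $\cM_Z$ is optimal. In {\rm(W3)} and {\rm(W5)} one may disregard a family of rays of total area zero.
\end{theorem}

\begin{proof}
By (W3) and (W5), almost every ray is balanced. By (W2), (W3) and Fubini's theorem, $\int_{\cW}\varphi=0$, so $\cW$ is balanced by (W4). Let $u$ be the utility of any mechanism $\cM$, and let $w=u^*-u$.
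\begin{itemize}
\item On $Z$ we have $w=-u\le0$. So $\int_Zw_K\varphi\ge0$ by (W1).
\item Along each ray $u^*$ grows at rate $1$, so $w$ is increasing by~\eqref{eq:lip}. Applying Lemma~\ref{lem:level} to the balanced rays and integrating over them gives $\int_{\cA\cup\cB}w_K\varphi\ge0$.
\item On $\cW$ the function $w=z_1+z_2-p-u$ is increasing by~\eqref{eq:lip}. So $\int_{\cW}w_K\varphi\ge0$ by Lemma~\ref{lem:level}.
\end{itemize}
Thus $\int_Dw_K\varphi\ge0$ for all $K$, and $\Rev(\cM_Z)\ge\Rev(\cM)$ by Lemma~\ref{lem:revenue}.
\end{proof}

The tail condition excludes no instance in which the argument of~\cite{DDT13} is valid. That argument, modeled on the exponential case, matches the negative part of $\varphi$ to the positive part within each ray. Complementary slackness requires every point to be matched to one further along the ray. The negative mass of a tail is then matched to positive mass in the same tail, which gives (W5).

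Moreover, (W5) follows from (W3) if $\varphi$ never passes from positive to negative along a ray. This is so when both functions $-tf_i'(t)/f_i(t)$ are increasing, as they are in all the exponential, power-law and beta examples of~\cite{DDT13}. For such densities the theorem holds exactly as printed.

\section{Application: Two Exponential Items}\label{sec:exp}

Let $f_i(t)=\lambda_ie^{-\lambda_it}$ on $[0,\infty)$ with $\lambda_1\ge\lambda_2>0$, and let $Z_p=\{z\in D:z_1+z_2\le p,\ \lambda\cdot z\le2\}$.

\begin{corollary}[{\cite[Theorem~5]{DDT13}}]
There is a unique $p\in(0,2/\lambda_2]$ with $\int_{Z_p}\varphi=-1$. It is optimal to offer the bundle at this price, together with the lottery $(1,\lambda_2/\lambda_1)$ at price $2/\lambda_1$.
\end{corollary}

\begin{proof}
Here $\varphi=(\lambda\cdot z-3)f$, which is negative on $Z_p$. For the $i$th basis vector $\mathbf e_i$,
\begin{equation}\label{eq:exp}
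\int_0^\infty\varphi(z+\tau\mathbf e_i)\,d\tau=(\lambda\cdot z-2)f(z)/\lambda_i .
\end{equation}
As $p$ goes from $0$ to $2/\lambda_2$, the quantity $-\int_{Z_p}\varphi$ grows continuously and strictly from $0$ to $\int_0^2(3-t)te^{-t}dt=1+e^{-2}$. This determines $p$, and $Z=Z_p$ satisfies (W1) and (W2).

Take $a=0$, and let $(b,s(b))$ be the right end of the edge of $Z$ on the line $z_1+z_2=p$. Then $\cA$ has area zero. Either $\cB$ has area zero too, or its rays start on the line $\lambda\cdot z=2$. So~\eqref{eq:exp} gives (W3) and (W5) for almost every ray, and hence $\int_{\cW}\varphi=0$.

For (W4), apply Theorem~\ref{thm:planar} with $\cC=[0,\infty)\times[s(b),\infty)$, $R=Z\cap\cC$, and $\psi=\varphi$ on $\cC\setminus R$. This last set is $\cW$ up to area zero, which gives (a). A horizontal or vertical line leaves $Z$ at a point with $\lambda\cdot z\le2$, so~\eqref{eq:exp} gives (b). Condition (c) holds with $\eta=\lambda\cdot z-3$.

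By Theorem~\ref{thm:main}, $\cM_Z$ is optimal, and its table gives the stated menu. If $\cB$ has area zero, then $p\le2/\lambda_1$ and nobody strictly prefers the lottery to the bundle.
\end{proof}

\section{Counterexample: Dropping the Tail Condition}\label{sec:counter}

We construct two identically distributed items on $[0,\infty)$ for which (W1)--(W4) hold and $\cM_Z$ is not optimal. Let $s(x)=\sqrt{2-x^2}$, so that $Z$ is a quarter disc. Then $a=b=1$, $p=2$ and $\cW=(1,\infty)^2$.

\medskip\noindent\textbf{Step (i): the density.}
For $L>2$, choose a continuously differentiable $h:[1,\infty)\to[\frac12,2]$ that is increasing on $[1,\sqrt2]$ and satisfies
\[
h(1)=\tfrac12,\qquad h'(1)=0,\qquad h(\sqrt2)=2,\qquad h=\tfrac12\text{ on }[2,L],\qquad h=2\text{ on }[L+1,\infty).
\]
Use the same function on $[1,2]$ for every $L$. Define
\[
\theta(t)=\begin{cases}
\frac12-h(s(t))&\text{if }0\le t\le1,\\[2pt]
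h(t)-\frac12-th'(t)/h(t)&\text{if }t\ge1.
\end{cases}
\]
Both formulas vanish at $t=1$, so $\theta$ is continuous and bounded. Also $\theta(0)=-\frac32$ and $\theta$ is differentiable at $0$. Hence the equation
\[
-t\,g'(t)=\big(\theta(t)+\tfrac32\big)g(t)
\]
has a positive, continuously differentiable solution $g$ on $[0,\infty)$, unique up to scale. Substitution shows that for $t\ge1$,
\[
g(t)=\frac{h(t)G(t)}{t}=-G'(t),\qquad\text{where }G(t)=\kappa\exp\Big(-\int_1^t\frac{h(\tau)}{\tau}\,d\tau\Big).
\]
Thus $G(t)=\int_t^\infty g$, and the constant $\kappa$ that makes $g$ a probability density does not depend on $L$.

Let $f_1=f_2=g$. Then
\[
\varphi(x,y)=g(x)g(y)\big(\theta(x)+\theta(y)\big)
\]
is integrable, and $g(t)$ is proportional to $t^{-3}$ for large $t$. So the assumptions of Section~\ref{sec:revenue} hold.

\medskip\noindent\textbf{Step (ii): the partition is well-formed.}
Integration by parts gives, for $t\ge1$,
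\begin{equation}\label{eq:tail}
\int_t^\infty\theta g=t\,g(t)-\tfrac12G(t)=G(t)\big(h(t)-\tfrac12\big)\ge0 .
\end{equation}
\begin{itemize}
\item For (W1), let $(x,y)\in Z$. By symmetry assume $x\le y$, so $x\le1$. If $y\le1$, then $\theta(x),\theta(y)\le0$. If $1<y\le s(x)$, then $\theta(x)+\theta(y)\le h(y)-h(s(x))\le0$.
\item For (W3), let $x\le1\le t$. By~\eqref{eq:tail},
\[
\int_t^\infty\varphi(x,y)\,dy=g(x)G(t)\big(h(t)-h(s(x))\big),
\]
which vanishes at $t=s(x)$. The rays of $\cB$ are symmetric. For $x$ near $0$ and $t\in[2,L]$ the same expression is negative, so (W5) fails.
\item For (W4), let $U\subseteq\cW$ be increasing. Integrate $\theta(x)g(x)g(y)$ over $U$ by rows and $\theta(y)g(x)g(y)$ by columns. Both results are nonnegative by~\eqref{eq:tail}.
\item For (W2), note that both results are $0$ when $U=\cW$, since $h(1)=\frac12$. Together with (W3) this gives $\int_{D\setminus Z}\varphi=0$.
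\end{itemize}

\medskip\noindent\textbf{Step (iii): a better mechanism.}
By Lemma~\ref{lem:ic}, $\Rev(\cM_Z)\le2$. Selling only the first item at price $L$ earns $L\,G(L)=G(2)\sqrt{2L}$, and $G(2)>0$ does not depend on $L$. Taking $L$ large yields the following.

\begin{example}
For every $\varepsilon>0$ there are two independent, identically distributed items and a canonical partition satisfying {\rm(W1)--(W4)} for which $\cM_Z$ earns less than an $\varepsilon$ fraction of the optimal revenue.
\end{example}

\appendix

\section{Dominance in the Plane: Proof of Theorem~\ref{thm:planar}}\label{app:planar}

We ignore the null set of rows and columns on which $\psi$ is not integrable. The following sign property is a slight extension of Claims~5 and~6 of~\cite{DDT13}.

\begin{claim}\label{cl:sign}
Suppose that $x_0<x_1\le d_1^+$ and $\int_{x_0}^{x_1}\psi(x,y)\,dx>0$. Then $\int_{x'}^{x_1}\psi(x,y')\,dx\ge0$ for all $x'\in[x_0,x_1]$ and $y'\ge y$. The same holds with the coordinates exchanged.
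\end{claim}

\begin{proof}
By (c), on any row $\psi$ is nonnegative to the right of each point where it is positive. So $\psi(\cdot,y)\ge0$ beyond $x_1$, and the whole integral rightwards from $(x_0,y)$ is positive. By (b), $(x_0,y)\notin R$. Hence (c) applies at all points $z\succeq(x_0,y)$, we have $\beta(y)>0$, and
\[
\int_{x_0}^{x_1}\psi(x,y')\,dx\ \ge\ \frac{\beta(y')}{\beta(y)}\int_{x_0}^{x_1}\psi(x,y)\,dx\ \ge\ 0 .
\]
Finally, $\psi(\cdot,y')$ is either nonpositive on $[x_0,x')$ or nonnegative on $[x',x_1)$. The claim follows in both cases. The hypotheses are symmetric in the two coordinates.
\end{proof}

From here~\cite{DDT13} approximates an increasing set by staircases and inducts on the number of corners. We instead cut the set once, at the worst place.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Suppose that $U$ is increasing and $\int_U\psi<0$. The function
\[
m(x)=\int_{U\cap\{z_1\ge x\}}\psi
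\]
is continuous, is negative at $c_1$, and tends to $m(d_1^+)=0$. So it has a largest minimizer $x_0<d_1^+$, and $m(x_0)<0$. Let $H=\cC\cap\{z_1\ge x_0\}$.

A nonempty row of $H\setminus U$, say at height $y$, is an interval from $x_0$ to some $x_1\le d_1^+$. Suppose that $\psi$ has positive integral on it, so that $x_1>x_0$. Since $U$ is increasing, the set $U\cap\{x_0\le z_1<x_1\}$ lies above height $y$, and its nonempty rows are intervals ending at $x_1$. Claim~\ref{cl:sign} then gives $m(x_0)-m(x_1)\ge0$, contrary to the choice of $x_0$.

Thus every row of $H\setminus U$ has nonpositive integral, and
\[
\int_H\psi\ \le\ m(x_0)\ <\ 0 .
\]
By (a), some full column of $\cC$ to the left of $x_0$ has positive integral. By Claim~\ref{cl:sign} with the coordinates exchanged, every column of $H$ then has nonnegative integral. This contradicts the last display.
\end{proof}

\end{document}
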